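\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Lg}{\mathscr{L}_g}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Ric}{\mathrm{Ric}}
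\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{\normalsize\bfseries YAMABE METRICS OF SOBOLEV REGULARITY\\ VIA TWO GREEN FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avalos, Cogo and Royo Abrego that a $W^{k,q}$ metric on a closed orientable 3-manifold, with $k\ge2$ and $q>3$, is conformal to a $W^{k,q}$ metric of constant scalar curvature. The proof works for all $q>\frac32$ and does not need orientability. From the positive mass theorem it takes only the inequality for smooth metrics. The pole of the conformal Green function is placed at a generic point, and the case of zero mass is settled by adding the inverse squares of two Green functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Metrics with finitely many weak derivatives arise in the conformal method for the Einstein constraint equations \cite{Maxwell}, where one needs to normalize their scalar curvature. In dimension three the natural class is $W^{2,q}$ with $q>\frac32$: the metric is then continuous, its curvature is an $L^q$ function, and conformal factors can be multiplied. R.~Avalos, A.~Cogo and A.~Royo Abrego \cite{ACR} posed the Yamabe problem for such classes in every dimension. Its three-dimensional case reads as follows.

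\begin{question}
Let $g$ be a $W^{2,q}$ metric on a closed 3-manifold $M$, with $q>\frac32$. Does $u^4g$ have constant scalar curvature for some positive $u\in W^{2,q}(M)$?
\end{question}

\noindent
The metric $u^4g$ has constant scalar curvature $c$ exactly when
\begin{equation}\label{eq:yamabe}
\Lg u\doteq-8\Delta_gu+\R_gu=c\,u^5 .
\end{equation}
One looks for $u$ among the minimizers of
\[
Q_g(u)\doteq\frac{E_g(u)}{\|u\|_{L^6(M,d\mu_g)}^2},\qquad
E_g(u)\doteq\int_M\bigl(8|\nabla u|_g^2+\R_gu^2\bigr)\,d\mu_g .
\]
We write $\lambda(M,g)$ for the infimum of $Q_g$ on $W^{1,2}(M)\setminus\{0\}$, and $\Lambda=24(\pi^2/4)^{2/3}$ for its value on the round sphere.

For smooth metrics a minimizer exists by the work of Yamabe \cite{Yamabe}, Trudinger \cite{Trudinger}, Aubin \cite{Aubin} and Schoen \cite{Schoen}; see \cite{LP}. For rough metrics, D.~Maxwell \cite{Maxwell} treated the case $\lambda(M,g)\le0$, H.~Zhang \cite{Zhang} the case $\lambda(M,g)<\Lambda$, and F.~Madani \cite{Madani} metrics that are smooth near some point. The main theorem of \cite{ACR} answers the Question when $M$ is orientable and $q>3$. Its proof goes through a blow-up analysis of the Green function of $\Lg$, weighted elliptic theory on the associated asymptotically Euclidean manifold, the distributional positive mass theorem of Lee and LeFloch \cite{LL}, and a study of the regularity of the isometry in its rigidity statement. In \cite{ACR2} the same authors reach $q>2$ for orientable $M$, assuming that the Cotton tensor lies in $L^q$.

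\subsection{Main results}
Throughout, $M$ is a smooth, closed, connected 3-manifold. The following theorem contains \cite[Theorem A]{ACR} and answers the Question in full.

\begin{lettertheorem}\label{thm:A}
Let $g$ be a $W^{k,q}$ metric on $M$, with $k\ge2$ and $\frac32<q<\infty$. Then $Q_g$ has a positive minimizer $u\in W^{k,q}(M)$. In particular, $u^4g$ is a $W^{k,q}$ metric of constant scalar curvature.
\end{lettertheorem}

\noindent
When $\lambda(M,g)<\Lambda$, the usual variational argument applies. The remaining case rests on the next statement.

\begin{lettertheorem}\label{thm:B}
Let $g$ be a $W^{2,q}$ metric on $M$ with $q>\frac32$ and $\lambda(M,g)>0$, and put $s=\min\{q,2\}$. For almost every $p\in M$ there are smooth coordinates $x$ centered at $p$ and a positive solution $G\in W^{2,s}_{loc}(M\setminus\{p\})$ of $\Lg G=0$ such that $G-|x|^{-1}$ is of class $W^{2,s}$ near $p$. The value $A$ of $G-|x|^{-1}$ at $p$ has the following properties:
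\begin{enumerate}
\item[$(i)$] $A\ge0$;
\item[$(ii)$] if $A>0$, then $\lambda(M,g)<\Lambda$;
\item[$(iii)$] if $A=0$, then $G^4g$ is Ricci-flat on $M\setminus\{p\}$.
\end{enumerate}
\end{lettertheorem}

Three observations keep the proof short.

First, we are free to choose the pole. By Fubini's theorem, $g$ osculates the Euclidean metric at almost every point so well that the regular part of $G$ is obtained by inverting $\Lg$ once on $L^s$. No blow-up analysis or harmonic coordinates are needed.

Second, $A$ is a point value of that solution, so it is visibly continuous under smoothing of $g$ and differentiable under variations away from $p$. Hence $(i)$ and $(iii)$ follow from the mass inequality for smooth metrics, and all our estimates take place on the closed manifold.

Third, it is unnecessary to identify $(M\setminus\{p\},G^4g)$ with $\nR^3$ when $A=0$. The condition that $\sigma^{-2}g$ be Einstein is \emph{linear} in $\sigma$. If $\lambda(M,g)\ge\Lambda$, then $(iii)$ holds at two different poles, with Green functions $G$ and $\widetilde G$, and
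\begin{equation}\label{eq:twopoles}
u=\bigl(G^{-2}+\widetilde G^{-2}\bigr)^{-1/2}
\end{equation}
is a positive function on all of $M$ for which $u^4g$ is Einstein. In the flat model, $G=|x|^{-1}$ and $\widetilde G=1$ give the standard bubble $(1+|x|^2)^{-1/2}$.

Let us say where the ingredients come from. The scheme, with the Green function, its constant term and a test function, is Schoen's \cite{Schoen}, as it is in \cite{ACR}. We write the test function in the additive form common in the Brezis--Nirenberg problem; compare \cite{Druet}. Taylor expansions of Sobolev functions at almost every point go back to Calder\'on and Zygmund \cite{CZ}. Flattening a metric near a point is a device of Kobayashi \cite{Kobayashi}, and Hermann and Humbert \cite{HH} study $A$ directly on the closed manifold for smooth metrics that are flat near the pole. Mass inequalities for rough metrics were obtained by smoothing in \cite{Miao,GrTa}; for recent results see \cite{Hafemann,LeFloch}. Ricci-flatness at zero mass is derived by a first variation in \cite{SY}, \cite[Lemma 10.7]{LP} and \cite{ACR}. The linearity of the conformally Einstein equation is classical \cite{Brinkmann,BEG}. We are not aware of an earlier use of generic poles in this problem, or of \eqref{eq:twopoles} as a substitute for rigidity. The Green function expansions of \cite{ACR} at arbitrary points, and its results in higher dimensions, are neither used nor reproved here.

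\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the classical results that we quote. Section~\ref{sec:analysis} treats the invertibility of $\Lg$ and the choice of the pole. Theorem~\ref{thm:B} is proved in Section~\ref{sec:green} and Theorem~\ref{thm:A} in Section~\ref{sec:yamabe}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metrics of Sobolev class}
A $W^{k,q}$ metric is a continuous Riemannian metric whose components in smooth charts are of class $W^{k,q}_{loc}$. We always assume $k\ge2$ and $\frac32<q<\infty$, and we set
\[
s\doteq\min\{q,2\},\qquad s'\doteq\tfrac{s}{s-1}<3 .
\]
We abbreviate $\|\cdot\|_t=\|\cdot\|_{L^t(M,d\mu_g)}$. Recall that $W^{2,q}\subset C^0$ and $W^{1,q}\subset L^{2q}$, and that for $m\ge2$ the space $W^{m,q}$ is an algebra, stable under composition with smooth functions. In a chart,
\begin{equation}\label{eq:local}
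\Lg=-8g^{ij}\partial_i\partial_j+8g^{ij}\Gamma^l_{ij}\partial_l+\R_g,\qquad
|\Gamma|\le C|\partial g|,\quad|\R_g|\le C\bigl(|\partial g|^2+|\partial^2g|\bigr),
\end{equation}
where $C$ depends only on pointwise bounds for $g$ and $g^{-1}$. By Sobolev multiplication, $g^{ij}\in W^{k,q}$, $g^{ij}\Gamma^l_{ij}\in W^{k-1,q}$ and $\Ric_g,\R_g\in W^{k-2,q}$ depend smoothly on $g\in W^{k,q}$.

The bilinear form associated with $E_g$ is continuous on $W^{1,2}(M)$. It equals $\int_Mv\,\Lg u\,d\mu_g$ when $u\in W^{2,6/5}(M)\subset W^{1,2}(M)$ and $v\in W^{1,2}(M)$. H\"older's inequality gives
\begin{equation}\label{eq:energy}
8\|\nabla u\|_2^2\le E_g(u)+\|\R_g\|_{3/2}\|u\|_6^2 .
\end{equation}
Thus $\lambda(M,g)$ is finite, and it is positive if and only if $E_g$ is coercive on $W^{1,2}(M)$. This is an open condition on $g\in W^{2,s}$. Writing $\R_g$ as a bounded function plus one of small $L^{3/2}$ norm, we also see that $u\mapsto\int_M\R_gu^2\,d\mu_g$ is weakly sequentially continuous on $W^{1,2}(M)$, and that $E_g+c\|\cdot\|_2^2$ is coercive for large $c$.

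We denote the trace-free part of a symmetric 2-tensor by a superscript $\circ$.

\begin{lemma}\label{lem:identities}
Let $g$ be a $W^{2,s}_{loc}$ metric on a connected 3-manifold $N$, and let $u,\sigma\in W^{2,s}_{loc}(N)$ be positive. Let $\kappa$ be a symmetric 2-tensor and $X$ a vector field, both of class $W^{2,s}$ with compact support. Then
\begin{gather}
\R_{u^4g}=u^{-5}\Lg u,\label{eq:confR}\\
\Ric^\circ_{\sigma^{-2}g}=\sigma^{-1}\bigl(\nabla^2\sigma+\sigma\,\Ric_g\bigr)^\circ,\label{eq:confRic}\\
\int_N\frac{d}{d\tau}\Big|_{\tau=0}\R_{g+\tau\kappa}\;d\mu_g=-\int_N\langle\Ric_g,\kappa\rangle_g\,d\mu_g,\label{eq:varR}\\
\int_N\langle\Ric_g^\circ,\nabla X\rangle_g\,d\mu_g=\frac16\int_N\R_g\Div_gX\,d\mu_g.\label{eq:bianchi}
\end{gather}
In particular, if $\Ric_g^\circ=0$ almost everywhere, then $\R_g$ is constant.
\end{lemma}

\begin{proof}
For smooth data these are the conformal transformation laws, the integrated linearization of the scalar curvature, and the contracted Bianchi identity. Both sides of each identity are continuous under $W^{2,s}_{loc}$ convergence of the data, with the supports of $\kappa$ and $X$ in a fixed compact set. For \eqref{eq:bianchi} this uses $\nabla X\in L^{2s}$ and $\frac1s+\frac1{2s}<1$. So the identities follow by approximation.

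For the last assertion take $X=(\det g)^{-1/2}\phi\,\partial_i$, with $\phi$ smooth and compactly supported in a chart. Then \eqref{eq:bianchi} becomes $\int\R_g\,\partial_i\phi\,dx=0$.
\end{proof}

\subsection{Classical results}
Besides Sobolev embeddings and basic Fredholm theory, we quote five facts.

\begin{enumerate}
\item[(F1)] \emph{Interior $L^t$ estimate} \cite[Theorem 9.11]{GT}. Let $\Omega'\Subset\Omega\Subset\nR^3$ be open, let $(a^{ij})$ be continuous and positive definite on $\overline\Omega$, and let $1<t<\infty$. Then for $u\in W^{2,t}(\Omega)$,
\[
\|u\|_{W^{2,t}(\Omega')}\le C\bigl(\|a^{ij}\partial_i\partial_ju\|_{L^t(\Omega)}+\|u\|_{L^t(\Omega)}\bigr).
\]

\item[(F2)] \emph{Positivity}, a consequence of the Harnack inequality \cite{TrudingerHarnack}. Let $g$ be continuous and $V\in L^s_{loc}$. On a connected open set, a continuous non-negative $W^{1,2}_{loc}$ solution of $-\Delta_gu+Vu=0$ is either positive or identically zero.

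\item[(F3)] \emph{Aubin's Sobolev inequality} \cite{AubinSob}, \cite[Theorem 2.3]{LP}. For each $\delta>0$ there is $C_\delta$ such that
\[
\Lambda\|u\|_6^2\le(8+\delta)\|\nabla u\|_2^2+C_\delta\|u\|_2^2\qquad\text{for all }u\in W^{1,2}(M).
\]
This is stated for smooth $g$. It extends to continuous $g$ by comparison with a uniformly close smooth metric.

\item[(F4)] \emph{The Brezis--Lieb lemma} \cite{BL}. If $u_\nu$ is bounded in $L^6$ and $u_\nu\to u$ almost everywhere, then $\|u_\nu\|_6^6-\|u_\nu-u\|_6^6\to\|u\|_6^6$.

\item[(F5)] \emph{The mass inequality of Schoen and Yau} \cite[Theorem 1]{SY}. Let $(N,\hat g)$ be a smooth Riemannian 3-manifold without boundary, with $\R_{\hat g}\ge0$. Suppose that the complement of a compact set is a finite union of exteriors of balls in $\nR^3$, on each of which
\[
\hat g_{ij}=\Bigl(1+\frac{\mathfrak m}{2|z|}\Bigr)^4\delta_{ij}+e_{ij},\qquad\partial^le=O(|z|^{-2-l})\quad(l=0,1,2).
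\]
Then $\mathfrak m\ge0$ on each end. This is stated for oriented $N$. The general case follows by passing to the orientable double cover.
\end{enumerate}

\section{Analytical results}\label{sec:analysis}

\subsection{The conformal Laplacian}
The two results of this subsection are standard in kind. We include their proofs for completeness.

\begin{proposition}\label{prop:iso}
Let $g$ be a $W^{k,q}$ metric on $M$, let $2\le m\le k$ and $\frac65\le t\le q$. Then
\[
\Lg+c:W^{m,t}(M)\to W^{m-2,t}(M)
\]
is bounded for every $c\in\nR$ and depends smoothly on $g$. It is an isomorphism if $E_g+c\|\cdot\|_2^2$ is coercive.
\end{proposition}

\begin{proof}
Work in a chart and let $|\alpha|\le m-2$. By \eqref{eq:local} and the Leibniz rule,
\[
\partial^\alpha(\Lg+c)u+8g^{ij}\partial_i\partial_j\partial^\alpha u
\]
is a sum of terms $b\,\partial^\beta u$ in which either $b\in L^{2q}$ and $|\beta|\le m-1$, or $b\in L^q$ and $|\beta|\le m-2$. The coefficients depend smoothly on $g$ in these spaces. Since $\frac1{2q}<\frac13$, $\frac1q<\frac23$ and $t\le q$, H\"older's inequality and the Rellich--Kondrachov theorem show that each such term is a compact operator from $W^{m,t}$ to $L^t$. The first assertion follows.

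Applying (F1) to the functions $\partial^\alpha u$ in finitely many charts, we obtain
\[
\|u\|_{W^{m,t}}\le C\bigl(\|(\Lg+c)u\|_{W^{m-2,t}}+\|Ku\|\bigr),
\]
where $K$ is a compact operator into a product of $L^t$ spaces. Hence $\Lg+c$ has finite-dimensional kernel and closed range. The same is true along the segment joining $g$ to a smooth metric. The index is constant along this segment \cite[Chapter IV, \S5]{Kato}, and it is zero at the smooth endpoint. Finally, $W^{m,t}\subset W^{1,2}$, so coercivity implies that the kernel is trivial.
\end{proof}

The first step of the next proof is the splitting argument of Brezis and Kato \cite{BK}.

\begin{corollary}\label{cor:reg}
Let $g$ be a $W^{k,q}$ metric on $M$, and let $u\in W^{1,2}(M)\setminus\{0\}$ be a non-negative weak solution of \eqref{eq:yamabe}. Then $u\in W^{k,q}(M)$ and $u>0$.
\end{corollary}

\begin{proof}
Choose $c_0$ so that $P\doteq\Lg+c_0$ is coercive. Then $Pu=Vu$ with $V=cu^4+c_0\in L^{3/2}$. Split $V=V_1+V_2$, with $V_2$ bounded and $\|V_1\|_{3/2}$ small. Since $W^{2,4/3}\subset L^{12}$ and $\|V_1v\|_{4/3}\le\|V_1\|_{3/2}\|v\|_{12}$, the operator $P-V_1$ is still an isomorphism from $W^{2,4/3}$ to $L^{4/3}$. It is also still coercive on $W^{1,2}$. So $(P-V_1)v=V_2u$ has a solution $v\in W^{2,4/3}$, and $v=u$ by coercivity. Thus $u\in L^{12}$.

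We now apply Proposition~\ref{prop:iso} repeatedly to $Pu=cu^5+c_0u$, using uniqueness in $W^{1,2}$ each time. The right-hand side lies in $L^{12/5}\subset L^s$, so $u\in W^{2,s}\subset C^0$. It is then bounded, so $u\in W^{2,q}$. If $u\in W^{m,q}$ with $2\le m<k$, then $Pu\in W^{m,q}$, and so $u\in W^{m+1,q}$. Positivity follows from (F2).
\end{proof}

\subsection{Adapted charts}
Let $x$ be smooth coordinates centered at $p\in M$, defined near the closure of a coordinate ball $B$ about $p$. Write $r=|x|$ and $\gamma_{ij}=g_{ij}-\delta_{ij}$.

\begin{definition}
The chart is \emph{adapted} to $g$ if
\[
\omega_g\doteq\frac{|\gamma|}{r^3}+\frac{|\partial\gamma|}{r^2}+\frac{|\partial\gamma|^2+|\partial^2\gamma|}{r}\in L^s(B).
\]
\end{definition}

\noindent
In an adapted chart $\gamma(0)=0$, because $\gamma$ is continuous and $r^{-3}\notin L^s$. Also $\omega_g/r\in L^1(B)$, because $1/r\in L^{s'}(B)$.

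\begin{lemma}\label{lem:generic}
If $g$ is a $W^{2,s}$ metric on $M$, then almost every point of $M$ is the center of an adapted chart.
\end{lemma}

\begin{proof}
The claim is local, so we may assume that the matrix $(g_{ij})$ is the restriction to an open set of some $\phi\in W^{2,s}(\nR^3)$. For $y,z\in\nR^3$ put
\[
F(y,z)=\frac{|\phi(y+z)-\phi(y)-\partial\phi(y)z|}{|z|^3}
+\frac{|\partial\phi(y+z)-\partial\phi(y)|}{|z|^2}
+\frac{\bigl(|\partial\phi|^2+|\partial^2\phi|\bigr)(y+z)}{|z|}.
\]
Fix $z$. By Taylor's formula with integral remainder and Minkowski's inequality, the three numerators have $L^s(dy)$ norms at most $C|z|^2$, $C|z|$ and $C$, respectively. Hence $\|F(\cdot,z)\|_{L^s}\le C/|z|$. As $s<3$, Fubini's theorem shows that $F(y,\cdot)\in L^s(\{|z|<1\})$ for almost every $y$.

Fix such a $y$. Near $z=0$, the affine function $g^0(z)=\phi(y)+\partial\phi(y)z$ is a smooth metric. Let $x$ be normal coordinates for $g^0$ centered at $y$. Then $r$ is comparable to $|z|$, and in the new coordinates $|g^0-\delta|\le Cr^2$ and $|\partial g^0|\le Cr$. Write $\gamma=(g^0-\delta)+(g-g^0)$. Since the change of coordinates is smooth, the tensor transformation rule gives $\omega_g\le C\bigl(F(y,z)+1/r\bigr)$ on a small ball. The right-hand side is in $L^s$.
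\end{proof}

\section{The conformal Green function}\label{sec:green}

In this section $g$ is a $W^{2,s}$ metric with $\lambda(M,g)>0$. We fix a chart centered at $p$ and adapted to $g$, and a cut-off function $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ near $p$.

\subsection{Construction}
For $\eps\ge0$ let $U_\eps=(\eps^2+r^2)^{-1/2}$. Away from the origin, $-8\Delta_{\nR^3}U_\eps=24\eps^2U_\eps^5$, and $|\partial^lU_\eps|\le Cr^{-1-l}$ for $l\le2$, uniformly in $\eps$. Moreover,
\[
I\doteq\int_{\nR^3}U_1^6\,dx=\frac{\pi^2}4,\qquad
\int_{\nR^3}U_1^5\,dx=\int_{\nR^3}\frac{U_1^5}{r}\,dx=\frac{4\pi}3,\qquad
\Lambda=24\,I^{2/3}.
\]
Define, almost everywhere on $M\setminus\{p\}$,
\[
w_\eps\doteq\eta\,U_\eps,\qquad f_\eps\doteq\Lg w_\eps-24\eps^2w_\eps^5 .
\]
Near $p$ we have $f_\eps=(\Lg+8\Delta_{\nR^3})U_\eps$, so \eqref{eq:local} gives
\begin{equation}\label{eq:fbound}
|f_\eps|\le C\omega_g\qquad\text{near $p$, uniformly in }\eps\ge0 .
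\end{equation}
Away from $p$, $w_\eps\to w_0$ smoothly as $\eps\to0$. Therefore $f_\eps\to f_0$ in $L^s(M)$, by dominated convergence. Using Proposition~\ref{prop:iso}, we set
\begin{equation}\label{eq:defG}
h\doteq-\Lg^{-1}f_0\in W^{2,s}(M),\qquad G\doteq w_0+h,\qquad A=A(g)\doteq h(p).
\end{equation}
Then $\Lg G=0$ on $M\setminus\{p\}$, and $G=1/r+h$ near $p$.

For $\eps>0$, the functions $u_\eps\doteq w_\eps+h\in W^{2,s}(M)$ converge to $G$ in $L^{s'}(M)$ as $\eps\to0$, and
\begin{equation}\label{eq:Lueps}
\Lg u_\eps=24\eps^2w_\eps^5+(f_\eps-f_0).
\end{equation}
Finally, the substitution $x=\eps y$ shows that
\begin{equation}\label{eq:delta}
\eps^2\int_Mw_\eps^5\,\phi\,d\mu_g\longrightarrow\frac{4\pi}3\,\phi(p)\qquad\text{for every }\phi\in C^0(M).
\end{equation}

\begin{lemma}\label{lem:green}
The function $G$ is positive on $M\setminus\{p\}$, and $G^{-2}$ extends to a function in $W^{2,s}(M)$ that vanishes only at $p$. Moreover,
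\begin{equation}\label{eq:rep}
\int_MG\,\Lg\phi\,d\mu_g=32\pi\,\phi(p)\qquad\text{for every }\phi\in W^{2,s}(M).
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is bounded, $G_-=\max\{-G,0\}$ vanishes near $p$ and belongs to $W^{1,2}(M)$. Testing $\Lg G=0$ with $G_-$ gives $E_g(G_-)=0$. So $G\ge0$, and then $G>0$ by (F2). Near $p$ we have $G^{-2}=r^2(1+rh)^{-2}$. This is of class $W^{2,s}$, because $h$ is and because $r\in W^{2,s}(B)$ for $s<3$.

For \eqref{eq:rep}, let $\eps\to0$ in $\int_Mu_\eps\,\Lg\phi\,d\mu_g=\int_M\phi\,\Lg u_\eps\,d\mu_g$, using \eqref{eq:Lueps} and \eqref{eq:delta}.
\end{proof}

\subsection{The constant term}
We now prove $(i)$--$(iii)$ of Theorem~\ref{thm:B} for every metric and chart as above. Together with Lemmas~\ref{lem:generic} and~\ref{lem:green}, this establishes the theorem. When the metric varies, the chart and $\eta$ stay fixed, and we write $f_0(g)$ for $f_0$.

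\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: The inequality $A\ge0$.}
Suppose first that $g$ is smooth on $M$ and that $g_{ij}=\delta_{ij}$ near $p$. Then $f_0$ is smooth, and hence so is $h$. The metric $G^4g$ on $M\setminus\{p\}$ is scalar-flat by \eqref{eq:confR}. In the coordinates $z=x/r^2$ its components are
\[
\Bigl(1+\frac{h(z/|z|^2)}{|z|}\Bigr)^4\delta_{ij}.
\]
So (F5) applies with $\mathfrak m=2A$, and $A\ge0$.

We reduce to this case by two approximations. Suppose that the chart is adapted to metrics $g_\nu$, and that
\begin{equation}\label{eq:conv}
g_\nu\to g\ \text{ in }W^{2,s},\qquad f_0(g_\nu)\to f_0(g)\ \text{ in }L^s .
\end{equation}
Then $\lambda(M,g_\nu)>0$ for large $\nu$, and $\LL_{g_\nu}^{-1}\to\Lg^{-1}$ in norm as operators from $L^s$ to $W^{2,s}\subset C^0$. Hence $A(g_\nu)\to A(g)$.

If $g_{ij}=\delta_{ij}$ near $p$, we can approximate $g$ in $W^{2,s}$ by smooth metrics $g_\nu$ that agree with $g$ on a fixed neighborhood of $p$. As $w_0$ is smooth outside that neighborhood, \eqref{eq:conv} holds. So $A(g)\ge0$.

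For general $g$, choose $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For large $\nu$ put $g_\nu=g-\chi_\nu\gamma$, where $\chi_\nu(x)=\chi(\nu x)$. This is a pointwise convex combination of $g$ and $\delta$. It equals $\delta$ near $p$, and it equals $g$ outside $\{r<1/\nu\}$. Since $|\partial^l\chi_\nu|\le Cr^{-l}$ and $\gamma$ is bounded, we have $\omega_{g_\nu}\le C\omega_g$ uniformly in $\nu$. By this and \eqref{eq:fbound},
\[
\sum_{l=0}^2|\partial^l(g_\nu-g)|+|f_0(g_\nu)-f_0(g)|\le C\omega_g\,\mathbf 1_{\{r<1/\nu\}} .
\]
Thus \eqref{eq:conv} holds again, and $A(g)=\lim A(g_\nu)\ge0$.

\medskip
\emph{Step 2: The test function.}
We evaluate $Q_g$ on $u_\eps$. We first claim that
\begin{equation}\label{eq:vol}
\eps^2\int_Mw_\eps^6\,d\mu_g=\frac I\eps+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
Indeed, the error is at most $\int_{\nR^3}\eps^2U_\eps^6\,|\eta^6\sqrt{\det g}-1|\,dx$. The integrand tends to zero for $x\ne0$. Since $\eps^2U_\eps^6\le r^{-4}$, it is bounded by $C\omega_g/r$ near the origin and by $Cr^{-4}$ elsewhere. So \eqref{eq:vol} follows by dominated convergence.

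Multiply \eqref{eq:Lueps} by $u_\eps$ and integrate. Since $u_\eps$ is bounded in $L^{s'}$ and $f_\eps-f_0\to0$ in $L^s$, \eqref{eq:delta} and \eqref{eq:vol} yield
\[
\eps\,E_g(u_\eps)=24\eps^3\int_M\bigl(w_\eps^6+w_\eps^5h\bigr)\,d\mu_g+o(\eps)
=24\Bigl(I+\frac{4\pi}3A\eps+o(\eps)\Bigr).
\]
By convexity $u_\eps^6\ge w_\eps^6+6w_\eps^5h$, so in the same way
\[
\eps^3\int_Mu_\eps^6\,d\mu_g\ge I+8\pi A\eps+o(\eps).
\]
Consequently
\[
Q_g(u_\eps)\le\Lambda\Bigl(1-\frac{4\pi}{3I}A\eps+o(\eps)\Bigr),
\]
which is smaller than $\Lambda$ for small $\eps$ if $A>0$. This proves $(ii)$.

\medskip
\emph{Step 3: The first variation.}
Suppose $A(g)=0$. Let $\kappa$ be a smooth symmetric 2-tensor with compact support in $M\setminus\{p\}$, and put $g_\tau=g+\tau\kappa$. For small $|\tau|$ the chart is adapted to $g_\tau$ and $\lambda(M,g_\tau)>0$. Let $h_\tau$ and $G_\tau=w_0+h_\tau$ be given by \eqref{eq:defG} for $g_\tau$, and denote $\frac d{d\tau}\big|_{\tau=0}$ by a dot.

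As $w_0$ is smooth near the support of $\kappa$, the function $f_0(g_\tau)=f_0(g)+(\LL_{g_\tau}-\Lg)w_0$ depends smoothly on $\tau$ in $L^s$. By Proposition~\ref{prop:iso}, $h_\tau$ then depends smoothly on $\tau$ in $W^{2,s}$. Step~1 gives $h_\tau(p)\ge0=h(p)$ for both signs of $\tau$, so $\dot h(p)=0$. Differentiating $\LL_{g_\tau}G_\tau=0$, we get $\Lg\dot h=-\dot\LL G$.

Now let $\hat g=G^4g$ and $\hat\kappa=G^4\kappa$. Then $d\mu_{\hat g}=G^6d\mu_g$, and $\LL_{g_\tau}G=G^5\,\R_{\hat g+\tau\hat\kappa}$ by \eqref{eq:confR}. Hence \eqref{eq:rep} and \eqref{eq:varR} give
\begin{align*}
0=32\pi\,\dot h(p)=-\int_MG\,\dot\LL G\,d\mu_g
&=-\int_M\frac d{d\tau}\Big|_{\tau=0}\R_{\hat g+\tau\hat\kappa}\;d\mu_{\hat g}\\
&=\int_M\langle\Ric_{\hat g},\hat\kappa\rangle_{\hat g}\,d\mu_{\hat g}
=\int_MG^2\langle\Ric_{\hat g},\kappa\rangle_g\,d\mu_g .
\end{align*}
Since $\kappa$ is arbitrary, $\Ric_{\hat g}=0$ almost everywhere. This proves $(iii)$.
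\end{proof}

\section{The Yamabe problem}\label{sec:yamabe}

\subsection{Below the spherical threshold}
The next result is Aubin's criterion, with the proof of Brezis, Lieb and Nirenberg \cite{BL,BN}.

\begin{proposition}\label{prop:below}
Let $g$ be a $W^{2,s}$ metric on $M$ with $\lambda\doteq\lambda(M,g)<\Lambda$. Then $Q_g$ has a non-negative minimizer in $W^{1,2}(M)$.
\end{proposition}

\begin{proof}
Take $u_\nu\ge0$ with $\|u_\nu\|_6=1$ and $E_g(u_\nu)\to\lambda$. By \eqref{eq:energy}, a subsequence converges to some $u\ge0$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. Put $\theta=\|u\|_6^6\in[0,1]$. Weak convergence gives
\[
E_g(u_\nu)=E_g(u)+8\|\nabla(u_\nu-u)\|_2^2+o(1),
\]
and $\|u_\nu-u\|_6^6\to1-\theta$ by (F4). Applying (F3) to $u_\nu-u$, and letting first $\nu\to\infty$ and then $\delta\to0$, we find
\[
\lambda\ge E_g(u)+\Lambda(1-\theta)^{1/3}\ge\lambda\,\theta^{1/3}+\Lambda(1-\theta)^{1/3}.
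\]
Since $0\le1-\theta^{1/3}\le(1-\theta)^{1/3}$, it follows that
\[
\Lambda(1-\theta)^{1/3}\le\max\{\lambda,0\}\,(1-\theta)^{1/3}.
\]
This forces $\theta=1$, and then $E_g(u)=\lambda$.
\end{proof}

\subsection{Two poles}
It remains to treat $\lambda(M,g)\ge\Lambda$. Step~1 below already produces a conformal metric of constant scalar curvature. Step~2 only checks that it is minimizing.

\begin{proposition}\label{prop:twopoles}
Let $g$ be a $W^{2,s}$ metric on $M$ with $\lambda(M,g)\ge\Lambda$. Then there is a positive $v\in W^{2,s}(M)$ such that $v^4g$ is Einstein and $Q_g(v)=\Lambda$. In particular, $v$ minimizes $Q_g$.
\end{proposition}

\begin{proof}
\emph{Step 1: An Einstein metric.}
By Lemma~\ref{lem:generic}, there are two distinct points $p$ and $\tilde p$ that are centers of adapted charts. Let $G$ and $\widetilde G$ be the functions \eqref{eq:defG} with these poles. By parts $(i)$ and $(ii)$ of Theorem~\ref{thm:B}, both constant terms vanish. By part $(iii)$, both $G^4g$ and $\widetilde G^4g$ are Ricci-flat. Put
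\[
\sigma=G^{-2},\qquad\tilde\sigma=\widetilde G(p)^2\,\widetilde G^{-2},
\]
so that $\tilde\sigma(p)=1$. By Lemma~\ref{lem:green}, these are non-negative functions in $W^{2,s}(M)$ with no common zero. By \eqref{eq:confRic}, both solve the linear equation
\[
\bigl(\nabla^2\phi+\phi\,\Ric_g\bigr)^\circ=0
\]
almost everywhere on $M$. For each $\eps>0$, so does the positive function $\sigma+\eps^2\tilde\sigma$. Define
\[
v_\eps\doteq(\sigma+\eps^2\tilde\sigma)^{-1/2}\in W^{2,s}(M).
\]
By \eqref{eq:confRic} again, $v_\eps^4g$ is a $W^{2,s}$ metric on $M$ whose trace-free Ricci tensor vanishes. By Lemma~\ref{lem:identities}, its scalar curvature is a constant $c_\eps$, that is, $\Lg v_\eps=c_\eps v_\eps^5$.

\medskip
\emph{Step 2: Its energy.}
The functions $v_\eps$ form a smooth curve of critical points of $Q_g$ in $W^{1,2}(M)$. Therefore
\[
Q_g(v_\eps)=c_\eps\Bigl(\int_Mv_\eps^6\,d\mu_g\Bigr)^{2/3}
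\]
does not depend on $\eps$, and we may compute it by letting $\eps\to0$.

In the chart at $p$ we have $\sigma=r^2(1+o(1))$ and $\tilde\sigma=1+o(1)$ as $r\to0$. So on a small fixed ball $v_\eps\le2U_\eps$ and $G\le2/r$, and for $y\neq0$,
\[
\eps\,v_\eps(\eps y)\to U_1(y),\qquad\eps\,G(\eps y)\to|y|^{-1}.
\]
Outside that ball, $v_\eps\le G$ and $G$ is bounded. Dominated convergence now gives
\[
\eps^3\int_Mv_\eps^6\,d\mu_g\to I,\qquad\eps^3\int_MG\,v_\eps^5\,d\mu_g\to\frac{4\pi}3 .
\]
Since $v_\eps(p)=1/\eps$, formula \eqref{eq:rep} with $\phi=v_\eps$ reads $32\pi/\eps=c_\eps\int_MG\,v_\eps^5\,d\mu_g$. Hence $c_\eps/\eps^2\to24$, and $Q_g(v_\eps)=24\,I^{2/3}=\Lambda$. We take $v=v_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A $W^{k,q}$ metric is of class $W^{2,s}$. By Proposition~\ref{prop:below} or Proposition~\ref{prop:twopoles}, $Q_g$ has a non-negative minimizer $u$, which we normalize by $\|u\|_6=1$. It is a weak solution of $\Lg u=\lambda(M,g)\,u^5$. By Corollary~\ref{cor:reg}, it is positive and belongs to $W^{k,q}(M)$. As $W^{k,q}$ is an algebra, $u^4g$ is a $W^{k,q}$ metric, and by \eqref{eq:confR} its scalar curvature is the constant $\lambda(M,g)$.
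\end{proof}

\end{document}
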